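\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\M}{{\mathcal M}}
\renewcommand{\S}{{\mathcal S}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathcal P}}

\begin{document}

\title{The size of chain models for little $n$-cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n$ we construct an integral $\Sigma$-free chain model of the little
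$n$-cubes operad whose $k$-th complex vanishes above degree $(n-1)(k-1)$, which
is best possible, and has rank at most $(4n+36)^{k-1}$. We also find the
asymptotically smallest $E_n$ and $E_\infty$ operads which act on simplicial
cochains and extend Steenrod's cup-$i$ products, and we show that no other
natural action allows a lower order of growth. For $n\geq3$ a model of the least
possible dimension cannot act on cochains.
\end{abstract}

\maketitle

\section{Introduction.}

McClure and Smith \cite{MS} constructed a small $E_\infty$ chain operad $\S$ which
acts naturally on normalized cochains, together with suboperads $\S_n$ which are
integral models for the little $n$-cubes operads $\C_n$. Our purpose is to find
out how small such operads can be. We measure the $k$-th complex of an operad in
two ways: by its top degree, and by its rank over $\Z[\Sigma_k]$.

Our first result (Theorem \ref{dim}) is an integral $\Sigma$-free model $\M_n$ of
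$\C_n$ such that $\M_n(k)$ vanishes above degree $(n-1)(k-1)$ and has rank at
most $(4n+36)^{k-1}$. No model can have a lower top degree, since $\C_n(k)$ has
homology in that degree. For comparison, when $n\geq3$ the top degree of
$\S_n(k)$ is superlinear in $k$ and its rank is superexponential in $k$; when
$k\geq3$ its rank is exponential in $n$ (Proposition \ref{DS}).

Our second result concerns operads which act on cochains. Let
$\kappa_k=\frac1k\binom{2k-2}{k-1}$ be the number of planar binary trees with $k$
leaves. Among $E_\infty$ operads which act naturally on simplicial cochains and
extend Steenrod's cup-$i$ products, the least rank in arity $k$ and degree $d$ is
asymptotic to
\[
\kappa_k\,\frac{d^{k-2}}{(k-2)!}\qquad(d\to\infty),
\]
and a single operad $\Q_\infty$ achieves this for every $k$ (Theorems \ref{small}
and \ref{lower}). The corresponding rank for $\S$ is at least $(k-1)^d$. For
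$E_n$ operads the least total rank is asymptotic to $\kappa_kn^{k-1}$ as
$n\to\infty$. For arbitrary natural actions we prove the same asymptotic lower
bounds with $1$ in place of $\kappa_k$, so the orders of growth are optimal with
no hypothesis on the cup-$i$ products. One would like a model which has the least
top degree and also acts on cochains, as $\S_2$ does. We prove that there is none
when $n\geq3$ (Theorem \ref{lower}(c)).

The closest earlier work is the following. The operad $\S$ was found
independently by Berger and Fresse \cite{BF}, and its size is compared with that
of the Barratt--Eccles operad in \cite{MPS}. Getzler and Jones \cite{GJ} proposed
a model generated by the Fox--Neuwirth cells. Their cells do not form a cell
complex (see \cite{Voronov}), but Markl \cite{Markl} showed that their generators
do support an $E_\infty$ operad, without an operation of arity $0$. Markl's operad
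already has growth of order $d^{k-2}$, with the number of all planar trees
($1,3,11,45,\dots$) in place of $\kappa_k$ ($1,2,5,14,\dots$). Our operads $\Q_n$
refine this construction. The operads of Getzler--Jones type, like Fresse's
cofibrant models \cite{FresseKD}, reach degree $n(k-1)-1$. Over $\R$ the degree
$(n-1)(k-1)$ can be had from formality \cite{LV}. We know of no earlier integral
model with this top degree for $n\geq3$, and of no earlier lower bounds of the
kind proved here. Unlike $\S_n$, our operads are not given by closed formulas:
their differentials depend on inductive choices.

Sections \ref{secQ} and \ref{secM} introduce $\Q_n$ and $\M_n$, and Section
\ref{secL} gives the lower bounds. These sections rest on Propositions
\ref{exist}, \ref{trunc}, \ref{indep} and \ref{steen}, which are proved in
Sections \ref{pf1}, \ref{pf2}, \ref{pf3} and \ref{pf4} respectively.

\section{The chain operads $\Q_n$.}
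\label{secQ}

Chain operads are non-negatively graded, are defined over $\Z$, and have a
component of arity $0$. We write $S_*$ for normalized singular chains, $\bar k$
for $\{1,\dots,k\}$, and $\C_\infty$ for $\bigcup\C_n$.

\begin{definition}
Let $1\leq n\leq\infty$. An \emph{$E_n$ operad} is a chain operad $\O$ which is
connected to $S_*\C_n$ by quasi-isomorphisms of chain operads, and for which each
$\O(k)_d$ is a free $\Z[\Sigma_k]$-module. We write $\rk\O(k)_d$ for the rank of
this module, and $\rk\O(k)$ for $\sum_d\rk\O(k)_d$.
\end{definition}

We recall the operads of \cite{MS}. The group $\S(k)_d$ has a basis consisting of
the \emph{nondegenerate} sequences of length $d+k$ in the letters $\bar k$: those
which use every letter and have no two adjacent entries equal. Each $\S(k)$ has
the homology of a point, and $\S$ acts naturally on the normalized cochains of
simplicial sets, hence on singular cochains \cite[Theorem 2.15]{MS}, \cite{BF}.
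The alternating sequence $1212\cdots$ of length $i+2$ acts as Steenrod's cup-$i$
product, up to sign. The suboperad $\S_n$ is spanned by the sequences with no
alternating subsequence $abab\cdots$ of length $n+2$. We put $\S_\infty=\S$. The
complex $\S_n(2)$ is the cellular chain complex of the usual antipodal cell
structure on $S^{n-1}$.

\begin{theorem}
\label{small}
For $1\leq n\leq\infty$ there are an $E_n$ operad $\Q_n$, with
$\Q_n(0)=\Q_n(1)=\Z$ and $\Q_n(2)=\S_n(2)$, and a map of operads $\Q_n\to\S$ which
is the inclusion in arity $2$. For $k\geq3$ they have the following properties.

(a) If $n<\infty$ then $\Q_n(k)$ vanishes above degree $n(k-1)-1$, and
$\rk\Q_n(k)\leq(4n+36)^{k-1}$.

(b) For fixed $k$, $\rk\Q_n(k)=\kappa_kn^{k-1}+O(n^{k-2})$.

(c) For fixed $k$, $\rk\Q_\infty(k)_d=\kappa_k\binom{d+k-2}{k-2}+O(d^{k-3})$.
\end{theorem}

We begin with the generators. Order $\R^n$ lexicographically, comparing the last
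coordinates first. A configuration of $k\geq2$ distinct points determines an
ordering of $\bar k$ and a sequence $a=(a_1,\dots,a_{k-1})$, where $a_i$ is the
index of the last coordinate in which the $i$-th and $(i+1)$-st points differ.
Modulo translations and dilations, the configurations with a given ordering and a
given $a$ form an open cell of dimension $\sum a_i-1$. These are the
\emph{Fox--Neuwirth cells}. Together with a base point they give a CW structure
on the one-point compactification of the space of configurations modulo
translations and dilations \cite{FN,GJ}. Let $G_n(k)$ be its reduced cellular
chain complex, and let $G_\infty(k)=\bigcup G_n(k)$. This is a complex of free
$\Z[\Sigma_k]$-modules with one generator for each sequence $a$ with
$1\leq a_i\leq n$.

Most of these generators can be cancelled.

\begin{lemma}
\label{cancel}
For $k\geq3$, $G_n(k)$ is equivariantly chain homotopy equivalent to a complex
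$V_n(k)$ of free $\Z[\Sigma_k]$-modules whose generators are a subset of those of
$G_n(k)$, and such that
\[
\rk V_n(k)\leq(2k-2)n^{k-2}\quad(n<\infty),\qquad \rk V_\infty(k)_d=O(d^{k-3}).
\]
\end{lemma}

\begin{proof}
For a configuration in a cell with sequence $a$, the number of distinct values
taken by the coordinates of index $\geq t$ is $b_t=1+|\{i:a_i\geq t\}|$. Put
\[
\omega=\sum_t\max(b_t-2,0)=\sum a_i-\max a_i .
\]
Passing to a face of codimension one lowers exactly one $b_t$ by $1$. This lowers
$\omega$ unless $b_t$ goes from $2$ to $1$, and then $t=\max a_i$, because the
$b_t$ of the face are non-increasing in $t$.

If the largest entry $m$ of $a$ occurs only once, write $a=(L,m,R)$ and let
$\ell$ be the largest entry of the sequences $L$ and $R$ (one of which may be
empty). Suppose that $m\geq\ell+2$. The points then form two groups, and
coordinates $m$ and $m-1$ are constant on each group. There are just two faces of
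codimension one with the same value of $\omega$. In both of them the groups agree
in coordinate $m$, and they differ in coordinate $m-1$ with one sign or the other.
Thus, omitting the orderings of $\bar k$ from the notation,
\begin{equation}
\label{bdry}
\partial(L,m,R)=\pm(L,m-1,R)\pm(R,m-1,L)+\text{cells with smaller }\omega .
\end{equation}

Choose a total order on the set of finite sequences. Let $U$ be spanned by the
cells $(L,m,R)$ with $L<R$ and $m\geq\ell+2$, and let $D$ be spanned by those with
$L>R$ and $m<n$. By \eqref{bdry} the component $U\to D$ of $\partial$ is
triangular with diagonal entries $\pm1$, so it is an isomorphism. Hence
$U\oplus\partial U$ is an acyclic subcomplex, and the quotient $V_n(k)$ is free on
the cells outside $U$ and $D$. The quotient map is a quasi-isomorphism of bounded
below free complexes, and so is a homotopy equivalence.

The remaining sequences are of four kinds: (i) the largest entry is repeated;
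(ii) $L<R$ and $m=\ell+1$; (iii) $L>R$ and $m=n$; (iv) $L=R$. A sequence of the
first kind is determined by the position of its first largest entry and by its
other $k-2$ entries, so there are at most $(k-2)n^{k-2}$ of them. A sequence of
the second or third kind is determined by $(L,R)$, which gives at most
$(k-1)n^{k-2}$. The fourth kind occurs only for even $k\geq4$, and gives at most
$n^{k/2}\leq n^{k-2}$.

When $n=\infty$ the third kind does not occur. In a fixed degree $d$ the sum of
the entries is prescribed, which removes one free entry from each of the other
counts. This leaves $O(d^{k-3})$ sequences.
\end{proof}

We put $V_n(2)=\S_n(2)$. Next we explain how arity $0$ is treated.

\begin{definition}
A chain operad $\O$ is \emph{unitary} if $\O(0)$ and $\O(1)$ are copies of $\Z$
in degree $0$, generated by an element $u$ and by the identity, and if there is a
$\mu\in\O(2)_0$ with $\mu\circ_1u=\mu\circ_2u=\mathrm{id}$. We write
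$\rho_i(x)=x\circ_iu$, and we call $x\in\O(k)$ \emph{normalized} if
$\rho_i(x)=0$ for all $i$. The normalized elements form a $\Sigma_k$-subcomplex
$N\O(k)$.
\end{definition}

For example $\S$ is unitary, with $\mu=12$. Let $\mathbb T(V_n)$ be the free
graded operad on the $V_n(k)$, $k\geq2$. It is spanned by \emph{monomials}, that
is, by trees whose vertices are decorated by generators. We make it unitary by
adjoining $u$, with the following rule. If leaf $i$ of a monomial is attached to a
vertex decorated by $12$ or $21$, then $\rho_i$ erases the leaf and that vertex;
if it is attached to any other vertex, then $\rho_i$ gives $0$. (This is a case of
the free unitary operads of \cite{FresseBook}.)

\begin{proposition}
\label{exist}
There is a differential on $\mathbb T(V_n)$ which makes it an $E_n$ operad $\Q_n$
with $\Q_n(2)=\S_n(2)$. The inclusion of $\S_n(2)$ in $\S(2)$ extends to a map of
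operads $\Q_n\to\S$.
\end{proposition}

The proof is in Section \ref{pf1}.

\begin{proof}[Proof of Theorem \ref{small}]
It remains to count. A $\Z[\Sigma_k]$-basis of $\Q_n(k)$ is given by the planar
trees with $k$ leaves in which each vertex with $r$ inputs is decorated by a
generator of $V_n(r)$. Such a generator has degree at most $n(r-1)-1$, and the
numbers $r-1$ add up to $k-1$. This gives the bound on degrees.

The binary trees contribute $\kappa_kn^{k-1}$ to the rank, and by Lemma
\ref{cancel} every other tree contributes $O(n^{k-2})$. This proves (b). The
series $\sum_d\rk V_\infty(r)_d\,z^d$ is $(1-z)^{-1}$ for $r=2$, and for $r\geq3$
it is bounded coefficientwise by a constant multiple of $(1-z)^{-(r-2)}$. So each
binary tree contributes $(1-z)^{-(k-1)}$, and every other tree contributes at most
a constant multiple of $(1-z)^{-(k-2)}$. This proves (c).

For the uniform bound let $q_k=\rk\Q_n(k)$, $q(x)=\sum_{k\geq1}q_kx^k$ and
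$g(y)=\sum_{r\geq2}\rk V_n(r)\,y^r$. Then $q(x)=x+g(q(x))$. If $x,y>0$ and
$x+g(y)\leq y$, induction on the height of trees gives $q(x)\leq y$. Grafting on
the first leaf shows that $q_kq_l\leq q_{k+l-1}$. Hence
$q_k^j\leq q_{j(k-1)+1}\leq yx^{-j(k-1)-1}$ for all $j$, and so
$q_k\leq x^{-(k-1)}$.

If $n\leq18$, take $y=1/(3n)$. Since $\rk V_n(r)\leq n^{r-1}$ we have
$g(y)\leq y/2$, so we may take $1/x=6n\leq4n+36$. If $n\geq18$, take $y=1/(2n)$.
Lemma \ref{cancel} gives $g(y)\leq y/2+6y^2$, so we may take
$1/x=4n^2/(n-6)\leq4n+36$.
\end{proof}

\section{The chain operads $\M_n$.}
\label{secM}

For $2\leq n<\infty$ the homology of $\C_n(k)$ is free abelian, with Poincar\'e
polynomial
\begin{equation}
\label{poinc}
(1+z^{n-1})(1+2z^{n-1})\cdots(1+(k-1)z^{n-1})
\end{equation}
\cite{Cohen}, while $\C_1(k)$ has contractible components. So every model of
$\C_n$ is nonzero in arity $k$ and degree $(n-1)(k-1)$.

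\begin{theorem}
\label{dim}
For $1\leq n<\infty$ there is a unitary $E_n$ operad $\M_n$ such that, for all
$k\geq1$, $\M_n(k)$ vanishes above degree $(n-1)(k-1)$ and
\[
\rk\M_n(k)\leq\rk\Q_n(k)\leq(4n+36)^{k-1}.
\]
\end{theorem}

The construction is to divide out everything that lies too high.

\begin{definition}
Let $J_n\subset\Q_n$ be the ideal generated by all elements of arity $k\geq2$ and
degree greater than $(n-1)(k-1)$, together with their boundaries. Let
$\M_n=\Q_n/J_n$.
\end{definition}

This is not the usual truncation of each complex $\Q_n(k)$: composites of the
discarded elements with elements of low degree must be discarded too, so $J_n$
reaches well below degree $(n-1)(k-1)$. Theorem \ref{dim} follows at once from
Theorem \ref{small} and the next result, which is proved in Section \ref{pf2}.

\begin{proposition}
\label{trunc}
The ideal $J_n$ is acyclic and vanishes in arities $0$ and $1$, and each
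$\M_n(k)_d$ is a free $\Z[\Sigma_k]$-module.
\end{proposition}

\begin{remark}
For $n=2$, a quotient of this kind is used to pass from the Getzler--Jones operad
to the operad $B_\infty$; see \cite{GJ,Voronov}.
\end{remark}

We end this section by estimating the size of $\S_n$. Its basis elements are the
Davenport--Schinzel sequences of order $n$. Let $\lambda(k)$ be the greatest
length of a basis element of $\S_3(k)$. Hart and Sharir \cite{HS} proved that
$\lambda(k)$ has the order of $k\alpha(k)$, where $\alpha$ is the inverse
Ackermann function. In particular $\lambda(k)/k\to\infty$.

\begin{proposition}
\label{DS}
(a) $\rk\S(k)_d\geq(k-1)^d$, and $\rk\S_n(k)\geq(k-1)^{n+1-k}$ if $n+1\geq k$.

(b) If $n\geq3$ then $\S_n(k)$ is nonzero in degree $\lambda(k)-k$, and
$\rk\S_n(k)\geq2^{\lfloor\lambda(k)/5\rfloor-k}$.
\end{proposition}

\begin{proof}
For (a), count the nondegenerate sequences which begin with $12\cdots k$, and note
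that all those of length $n+1$ belong to $\S_n$.

For (b), take a basis element of $\S_3(k)$ of length $\lambda(k)$, and cut it into
blocks of five entries, possibly followed by a shorter block. Each full block
contains at least three different letters. Build a subsequence from left to right
as follows. If a block is short, or contains the first occurrence of some letter,
keep all of it, omitting its first entry if that repeats the last entry kept. From
any other block keep one entry which differs from the last entry kept; there are
at least two choices for its letter. Different choices give different basis
elements of $\S_3(k)$. The letters make their first appearances in the same order
in all of these, so they lie in different $\Sigma_k$-orbits.
\end{proof}

\section{Lower bounds.}
\label{secL}

Let $\N$ be the chain operad of multilinear operations on normalized integral
cochains which are natural for maps of simplicial sets. (We place no restriction
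on degrees in $\N$.) It contains $\S$.

\begin{definition}
Let $\O$ be an $E_n$ operad with $2\leq n\leq\infty$. A \emph{natural action} of
$\O$ on cochains is a map of operads $\O\to\N$ under which a generator of
$H_0\O(2)=\Z$ acts on the cochains of a point as the multiplication of integers.
The action \emph{extends Steenrod's products} if it carries $\O(2)$ into $\S(2)$.
\end{definition}

By Theorem \ref{small}, $\Q_n$ has a natural action which extends Steenrod's
products. There are many natural cup-$i$ constructions other than Steenrod's; see
\cite{MM} for axioms which single out his.

\begin{theorem}
\label{lower}
Let $\O$ be an $E_n$ operad with a natural action on cochains, and let $k\geq2$.

(a) If $n<\infty$ then $\rk\O(k)\geq(n-2)^{k-1}$. If $n=\infty$ then
$\rk\O(k)_d\geq\binom{d-k}{k-2}$ for $d\geq2k-2$.

(b) Suppose that the action extends Steenrod's products. If $4\leq n<\infty$ then
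$\rk\O(k)\geq\kappa_k(n-4)^{k-1}$. If $n=\infty$ then
$\rk\O(k)_d\geq\kappa_k\binom{d-3k+2}{k-2}$ for $d\geq4k-4$.

(c) If $3\leq n<\infty$ and $k\geq3$, then $\O(k)$ is nonzero in some degree
greater than $(n-1)(k-1)$.
\end{theorem}

Part (b) matches parts (b) and (c) of Theorem \ref{small}, and this gives the
asymptotic formulas stated in the introduction. Part (c) shows that for $n\geq3$
the operad $\M_n$ has no natural action on cochains, and that no suboperad of
$\S_n$ could take its place.

For the proof we work mod $2$. Let $\tau$ be the generator of $\Sigma_2$. Since
$\O(2)$ has the homology of $S^{n-1}$, we can choose $e_j\in\O(2)_j\otimes\F_2$
for $0\leq j<n$ so that $e_0$ represents the generator of $H_0$ and
\begin{equation}
\label{ej}
\partial e_j=(1+\tau)e_{j-1}\qquad(j\geq1).
\end{equation}

\begin{definition}
A \emph{labelled tree} is a planar rooted binary tree $T$ whose leaves are
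numbered bijectively by $\bar k$, with an integer $0\leq j_v<n$ at each of its
$k-1$ vertices $v$. (Leaves do not count as vertices.) It is \emph{increasing} if
$j_w\geq j_v$ whenever the vertex $w$ is a child of $v$. We write
$e_T\in\O(k)\otimes\F_2$ for the composite of the $e_{j_v}$ along $T$.
\end{definition}

\begin{proposition}
\label{indep}
For any natural action, the elements $e_T$, where $T$ is increasing and has all
labels $\geq2$, are linearly independent.
\end{proposition}

\begin{proposition}
\label{steen}
If the action extends Steenrod's products, the elements $e_T$, where $T$ has all
labels $\geq4$, are linearly independent.
\end{proposition}

These are proved in Sections \ref{pf3} and \ref{pf4}.

\begin{proof}[Proof of Theorem \ref{lower}]
The dimension of $\O(k)_d\otimes\F_2$ is $k!\rk\O(k)_d$, and the leaves of a tree
can be numbered in $k!$ ways. Every sequence $(j_1,\dots,j_{k-1})$ is the
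left-to-right sequence of labels of some increasing tree: put a smallest entry at
the root and continue on each side. So (a) follows from Proposition \ref{indep} by
counting sequences with entries $\geq2$, and (b) follows from Proposition
\ref{steen} by counting planar trees and sequences with entries $\geq4$.

For (c), the element $(1+\tau)e_{n-1}$ is a $\tau$-invariant cycle. Its composite
along a nonplanar binary tree with numbered leaves is a cycle of degree
$(n-1)(k-1)$. This cycle is the sum of the $e_T$ over the planar structures of the
tree, all labels being $n-1$. By Proposition \ref{indep} we obtain
$1\cdot3\cdots(2k-3)$ independent cycles. If $\O(k)$ vanished in all higher
degrees they would be independent in homology. But by \eqref{poinc} the homology
in this degree has dimension $(k-1)!$, which is smaller when $k\geq3$.
\end{proof}

\begin{remark}
We have not decided whether the factor $\kappa_k$ in (b) persists for all natural
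actions. Theorem \ref{lower} also says nothing about the rank of models which do
not act on cochains, so we do not claim that the rank of $\M_n$ is the least
possible.
\end{remark}

\section{Proof of Proposition \ref{exist}.}
\label{pf1}

We adjoin generators one arity at a time, in the usual way. The following lemma
allows us to keep the unit strict; compare \cite{FresseBook}.

\begin{lemma}
\label{norm}
Let $\O\to\O'$ be a map of unitary operads which is a quasi-isomorphism in arities
less than $k$. Then the inclusion
\[
\cone\bigl(N\O(k)\to N\O'(k)\bigr)\to\cone\bigl(\O(k)\to\O'(k)\bigr)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\O^m(r)\subset\O(r)$ be the common kernel of the $\rho_i$ with $i>m$. Thus
$\O^0(r)=N\O(r)$ and $\O^r(r)=\O(r)$. For $1\leq m\leq r$ the sequence
\[
0\to\O^{m-1}(r)\to\O^m(r)\xrightarrow{\rho_m}\O^{m-1}(r-1)\to0
\]
is exact: a preimage of $y$ is the operation which applies $y$ to the inputs other
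than the $m$-th, and multiplies the result by the $m$-th input using $\mu$. The
same holds for $\O'$, and hence for the cones $C^m(r)$ of the maps
$\O^m(r)\to(\O')^m(r)$. By induction on $r$ and downward induction on $m$, all the
$C^m(r)$ with $r<k$ are acyclic. So each inclusion $C^{m-1}(k)\to C^m(k)$ is a
quasi-isomorphism.
\end{proof}

Let $F$ be the Fulton--MacPherson operad of $\R^n$. We use the following facts,
for which see \cite{Salvatore} and \cite[Chapter 5]{LV}. The operad $F$ is weakly
equivalent to $\C_n$. The spaces $F(0)$ and $F(1)$ are points, and
$F(2)=S^{n-1}$. For $k\geq2$, $F(k)$ is a compact manifold with corners whose
interior is the configuration space modulo translations and dilations. Its open
faces are indexed by the rooted trees $T$ with leaves $\bar k$ in which each
vertex $v$ has a number $|v|\geq2$ of inputs, and operad composition identifies
$\prod_vF(|v|)$ with the closure of the face of $T$. For $n=\infty$ we take the
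union over finite $n$; the statements about chains below pass to the colimit.

The operad $\P=S_*F$ is unitary. Write $V=V_n$. Since $F(k)/\partial F(k)$ is the
one-point compactification of the interior of $F(k)$, Lemma \ref{cancel} gives
equivariant quasi-isomorphisms
\begin{equation}
\label{rel}
V(k)\to S_*(F(k),\partial F(k)).
\end{equation}
For $k=2$ we choose this map so that it takes $12$ to a point.

Let $\Q^k$ be the unitary suboperad of $\mathbb T(V)$ generated by
$V(2),\dots,V(k)$. We construct, by induction on $k$, a differential on $\Q^k$ and
a map of unitary operads $\phi:\Q^k\to\P$ such that

\begin{itemize}
\item[(i)] $\phi$ is a quasi-isomorphism in arities $\leq k$;
\item[(ii)] for $2\leq r\leq k$ the differential on $V(r)$ agrees, modulo
decomposables, with its given differential $\partial_V$, and $\phi$ induces a
quasi-isomorphism $V(r)\to S_*(F(r),\partial F(r))$.
\end{itemize}

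For $k=2$ we use \eqref{rel}. Now let $k\geq3$, and suppose that $\Q^{k-1}$ has
been dealt with.

The map $\phi$ carries $\Q^{k-1}(k)$ into $S_*(\partial F(k))$, and we claim that
it does so by a quasi-isomorphism. Filter the source by the spans of the monomials
with at least $m$ vertices, and the target by the chains on the union $F^m$ of the
faces whose trees have at least $m$ vertices. On the $m$-th quotients, for
$m\geq2$, the map is the composite
\[
\bigoplus_T\bigotimes_{v\in T}V(|v|)\to
\bigoplus_T\bigotimes_{v\in T}S_*\bigl(F(|v|),\partial F(|v|)\bigr)\to
S_*(F^m,F^{m+1}),
\]
where $T$ has $m$ vertices. The first map is a quasi-isomorphism by (ii), and the
second by the Eilenberg--Zilber theorem and excision. The filtrations are finite,
so the claim follows.

By the claim and Lemma \ref{norm} we have equivariant quasi-isomorphisms
\[
\cone\bigl(N\Q^{k-1}(k)\to N\P(k)\bigr)\to\cone\bigl(\Q^{k-1}(k)\to\P(k)\bigr)
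\to S_*(F(k),\partial F(k)).
\]
Since $V(k)$ is a bounded below complex of free modules, \eqref{rel} lifts up to
homotopy to an equivariant quasi-isomorphism from $V(k)$ to the first cone. Write
it as $v\mapsto(-\beta v,\phi v)$, where $\beta v\in N\Q^{k-1}(k)$ and
$\phi v\in N\P(k)$. The fact that it is a chain map means that
\[
\partial\beta+\beta\partial_V=0,\qquad
\partial\phi v=\phi(\partial_Vv+\beta v).
\]
So the formula $\partial v=\partial_Vv+\beta v$ defines a differential on $\Q^k$,
and $\phi$ extends to a chain map. Both commute with the $\rho_i$, because $v$,
$\partial v$ and $\phi v$ are normalized. Condition (ii) holds by construction.
The cone of $\Q^k(k)\to\P(k)$ is the cone of the quasi-isomorphism from $V(k)$ to
$\cone(\Q^{k-1}(k)\to\P(k))$, so (i) holds too.

The union $\Q_n$ of the $\Q^k$ is therefore quasi-isomorphic to $\P$. It is
$\Sigma$-free because $V$ is, so it is an $E_n$ operad.

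Finally we construct the map $\psi:\Q_n\to\S$. Apply Lemma \ref{norm} to the
augmentation from $\S$ to the commutative operad, which has $\Z$ in every arity.
The latter has no nonzero normalized elements of positive arity, so $N\S(k)$ is
acyclic for $k\geq1$. Let $\psi$ be the inclusion on $V(2)$, and define it on a
$\Z[\Sigma_k]$-basis of $V(k)$ by induction on $k$ and on the degree. At each step
$\psi(\partial v)$ is a cycle in $N\S(k)$, and we let $\psi(v)$ be an element of
$N\S(k)$ which it bounds. \qed

\section{Proof of Proposition \ref{trunc}.}
\label{pf2}

Write $\Q=\Q_n$ and $V=V_n$. Define the \emph{excess} of an element of arity
$k\geq1$ and degree $d$ to be $d-(n-1)(k-1)$. The excess is additive under
composition in positive arities, and $\partial$ lowers it by $1$. For every prime
$p$, the homology of $\Q(k)\otimes\F_p$ vanishes in positive excess.

If the generators in a monomial have excesses $x_1,\dots,x_m$, define its
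\emph{surplus} and its \emph{deficit} to be
\[
\sum_i\max(x_i,0)\qquad\text{and}\qquad\sum_i\max(-x_i,0).
\]
Its excess is the surplus minus the deficit.

The differential never lowers the deficit. It suffices to check this on a
generator. A generator of positive excess has deficit $0$. If a generator has
excess $x\leq0$, then its deficit is $-x$, and each term of its boundary has
excess $x-1$, hence deficit at least $1-x$. We may therefore write
\[
\partial=\partial_0+\partial',
\]
where $\partial_0$ preserves the deficit and lowers the surplus by $1$, while
$\partial'$ raises the deficit and does not lower the surplus. The map
$\partial_0$ is an equivariant derivation of square zero, and it vanishes on the
generators of excess $\leq0$.

\begin{lemma}
\label{surplus}
For all $k\geq1$ and all primes $p$, the homology of
$(\Q(k)\otimes\F_p,\partial_0)$ is concentrated in surplus $0$.
\end{lemma}

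\begin{proof}
We tensor with $\F_p$ throughout and use induction on $k$, the case $k=1$ being
trivial. Let $A(k)$ be spanned by the monomials of deficit $0$, and $I(k)$ by
those of positive deficit. Both are $\partial_0$-subcomplexes. Moreover $I(k)$ is
a $\partial$-subcomplex, and the quotient $(\Q(k)/I(k),\partial)$ is
$(A(k),\partial_0)$.

A monomial in $I(k)$ has at least one vertex of negative excess. Group its other
vertices into maximal connected subtrees. This exhibits $(I(k),\partial_0)$ as a
direct sum of tensor products, in which each factor is either a complex
$(A(r),\partial_0)$ with $r<k$, or a space of generators of negative excess with
zero differential. By induction and the K\"unneth formula, the homology of
$(I(k),\partial_0)$ lies in surplus $0$. Since the deficit is positive, it lies in
negative excess.

The filtration of $(I(k),\partial)$ by deficit is finite, and its associated
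graded complex is $(I(k),\partial_0)$. So the homology of $(I(k),\partial)$ also
lies in negative excess. Grading by excess, we have an exact sequence
\[
H_x(\Q(k),\partial)\to H_x(A(k),\partial_0)\to H_{x-1}(I(k),\partial)
\]
whose outer terms vanish for $x\geq1$. On $A(k)$ the excess is the surplus, so
this completes the induction.
\end{proof}

Each $\Q(k)$ is a finitely generated free abelian group. By the universal
coefficient theorem, the integral complex $(\Q(k),\partial_0)$ is exact in
positive surplus, and its homology in surplus $0$ is torsion free.

Let $P$ be spanned by the monomials of positive surplus. This is the graded ideal
generated by the elements of positive excess. It is closed under the $\rho_i$,
since these only erase vertices decorated by $12$ or $21$, which have excess
$\leq0$. Hence
\[
J_n=P+\partial P .
\]
In particular $J_n$ vanishes in arities $0$ and $1$.

To prove that $J_n$ is acyclic it suffices to show that every cycle $y\in P$ lies
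in $\partial P$. Let $y_0$ be the component of $y$ of least surplus $a>0$. Then
$\partial_0y_0=0$, so $y_0=\partial_0z$ for some $z$ of surplus $a+1$. Now
$y-\partial z$ is a cycle in $P$ all of whose terms have surplus greater than $a$.
The surplus is bounded on $\Q(k)$, so after finitely many such steps we reach $0$.

It remains to prove freeness. Write $\Q(k)^{a,b}$ for the part of surplus $a$ and
deficit $b$. Since $J_n=P+\partial P$, the part of $\M_n(k)$ of excess $-b$ is the
module
\[
M=\Q(k)^{0,b}/\partial_0\Q(k)^{1,b}.
\]
We have shown that $M$ is a free abelian group and that
\[
\cdots\to\Q(k)^{1,b}\to\Q(k)^{0,b}\to M\to0
\]
is a finite resolution by finitely generated free $\Z[\Sigma_k]$-modules. The
resolution splits over $\Z$. For a finite group $\Gamma$, an injection of a
projective $\Z[\Gamma]$-module which splits over $\Z$ also splits over
$\Z[\Gamma]$. Working from the left, we find that the resolution splits over
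$\Z[\Sigma_k]$, so $M$ is stably free.

By Jacobinski's cancellation theorem \cite[\S51]{CR}, finitely generated stably
free $\Z[\Gamma]$-modules are free provided that no simple factor of
$\mathbb Q[\Gamma]$ is a totally definite quaternion algebra. This applies to
$\Sigma_k$, whose rational group algebra is a product of matrix algebras over
$\mathbb Q$. \qed

\section{Proof of Proposition \ref{indep}.}
\label{pf3}

The plan is to find, for each increasing tree $T$, a list of faces of a simplex on
which $e_T$ is nonzero, and then to show that the resulting matrix is triangular.
Since the $e_j$ are not known explicitly, the faces are produced by a Borsuk--Ulam
argument. All coefficients in this section are in $\F_2$.

Let $K$ be a nonempty finite ordered set, and let $\Delta^K$ be the simplex with
vertex set $K$. For nonempty $F\subset K$ let $F^*$ be the cochain on $\Delta^K$
dual to the face $F$. For $\nu\in\O(k)_d\otimes\F_2$ write
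\[
\nu(K;F_1,\dots,F_k)
\]
for the value of $\nu(F_1^*,\dots,F_k^*)$ on the top simplex. It is zero unless
$\sum|F_s|-|K|=d+k-1$.

Write $v'$ and $v''$ for the left and right children of a vertex $v$. By
naturality,
\begin{equation}
\label{comp}
e_T(K;F_1,\dots,F_k)=\sum\ \prod_ve_{j_v}(K_v;K_{v'},K_{v''}).
\end{equation}
The sum is over all ways of assigning sets to the vertices and leaves of $T$ so
that the root gets $K$, leaf $s$ gets $F_s$, and $K_{v'}\cup K_{v''}\subset K_v$
for each vertex $v$.

Now consider the cube $[0,1]^K$. We identify its faces with the pairs $(F,G)$ such
that $F\cup G=K$: the coordinates are $0$ on $F-G$, $1$ on $G-F$, and free on
$F\cap G$. The antipodal map is $\tau(F,G)=(G,F)$. Define cellular chains $w_i$ of
dimension $i$ by
\[
w_0=(K,\emptyset),\qquad
w_{j+1}=\sum_{\substack{F\cup G=K\\F,G\neq\emptyset}}e_j(K;F,G)\,(F,G).
\]

\begin{lemma}
\label{cube}
$\partial w_{j+1}=(1+\tau)w_j$ for $0\leq j<n$.
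\end{lemma}

\begin{proof}
Let $F$ and $G$ be nonempty, with $F\cup G=K$. By \eqref{ej},
\[
\delta e_j(x,y)+e_j(\delta x,y)+e_j(x,\delta y)=e_{j-1}(x,y)+e_{j-1}(y,x),
\]
where $e_{-1}=0$. Put $x=F^*$ and $y=G^*$ and evaluate on the top simplex. The
first term gives $0$, since $x$ or $y$ vanishes on each proper face. The next two
terms give the coefficient of $(F,G)$ in $\partial w_{j+1}$, and the right side
gives its coefficient in $(1+\tau)w_j$.

The only other faces are the vertices $(K,\emptyset)$ and $(\emptyset,K)$, which
matter only when $j=0$. The coefficient of $(K,\emptyset)$ in $\partial w_1$ is
the value of $e_0(K^*,1)$ on the top simplex, where $1$ is the constant
$0$-cochain. The map $x\mapsto e_0(x,1)$ is natural and preserves degrees, so in
each degree it is multiplication by a scalar. It commutes with $\delta$, so the
scalars are all equal, and by evaluating on a point we see that they are $1$. The
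vertex $(\emptyset,K)$ is treated in the same way.
\end{proof}

The next proof is the standard chain-level proof of the Borsuk--Ulam theorem,
applied so as to bisect several sets at once, in the manner of Hobby and Rice
\cite{HR}.

\begin{lemma}
\label{BU}
Let $2\leq j<n$, let $|K|\geq j+3$, and let $A\subset K$ have three elements. Then
there are $F$ and $G$, with $F\cup G=K$ and $|F\cap G|=j+1$, such that

(a) $e_j(K;F,G)=1$ and $e_j(K;G,F)=0$;

(b) $|F|\geq|K|/2$ and $|G|\geq|K|/2$;

(c) $A$ is contained in neither $F$ nor $G$.
\end{lemma}

\begin{proof}
Partition $K$ into nonempty sets $A_0=A,A_1,\dots,A_j$. Let $\chi_i$ be the
$0$-cochain on $[0,1]^{A_i}$ whose value at a vertex is the majority value of its
coordinates, ties being decided by the first coordinate. Then
$\chi_i+\tau\chi_i=1$, so $\theta_i=\delta\chi_i$ is a $\tau$-invariant cocycle.
On $[0,1]^K=\prod_i[0,1]^{A_i}$ consider the cross products
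\begin{align*}
\Theta_i&=\theta_0\times\dots\times\theta_{i-1}\times1\times\dots\times1,\\
X_i&=\theta_0\times\dots\times\theta_{i-1}\times\chi_i\times1\times\dots\times1 .
\end{align*}
We have $\delta X_i=\Theta_{i+1}$ and $(1+\tau)X_i=\Theta_i$. By Lemma \ref{cube},
\[
\Theta_{i+1}(w_{i+1})=X_i((1+\tau)w_i)=\Theta_i(w_i),
\]
and therefore $\Theta_{j+1}(w_{j+1})=\Theta_0(w_0)=1$.

Since $j+1<|K|$, the involution $\tau$ acts freely on the support of
$\Theta_{j+1}$. So the support contains a face $(F,G)$ whose coefficient in
$w_{j+1}$ is $1$ while that of $(G,F)$ is $0$. This is (a).

The face $(F,G)$ is a product of edges, one in each $[0,1]^{A_i}$, and $\chi_i$
takes both values on the ends of the $i$-th edge. Hence each of $F$ and $G$
contains at least half of $A_i$, and they have exactly one element of $A_i$ in
common. This gives (b). It also gives $|F\cap A|=|G\cap A|=2$, and hence (c).
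\end{proof}

Now fix an increasing tree $T$ with labels $\geq2$, and put $m_v=j_v+1$. Choose
$K$ with $|K|\geq2^k(\max j_v+3)$ and assign it to the root. Working from the root
towards the leaves, use Lemma \ref{BU} with $j=j_v$ to write each $K_v$ as
$K_{v'}\cup K_{v''}$, and put $O_v=K_{v'}\cap K_{v''}$. At the root we take any
set $A$. At a child of $v$ we take $A\subset O_v$, which is possible because
$|O_v|=m_v\geq3$. Part (b) of the lemma keeps the sets large enough to continue.
Let $F_s$ be the set assigned to leaf $s$.

For nonempty $S\subset\bar k$ define
\[
U_S=\bigcup_{s\in S}F_s,\qquad E(S)=\sum_{s\in S}|F_s|-|U_S| .
\]
By a \emph{clade} of a tree we mean the set of leaves which descend from one of
its vertices. Let $T|S$ be the set of vertices $v$ of $T$ such that both $v'$ and
$v''$ lead to leaves in $S$. It has $|S|-1$ elements.

\begin{lemma}
\label{clade}
We have $E(S)\leq\sum_{v\in T|S}m_v$. When $|S|\geq2$, equality holds if and only
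if $S$ is a clade of $T$.
\end{lemma}

\begin{proof}
For $v\in T|S$ let $S'_v$ and $S''_v$ be the sets of elements of $S$ which are
reached through $v'$ and $v''$. Repeated use of the formula
$|X|+|Y|-|X\cup Y|=|X\cap Y|$ gives
\[
E(S)=\sum_{v\in T|S}|U_{S'_v}\cap U_{S''_v}| .
\]
The $v$-th intersection is contained in $O_v$, and is all of $O_v$ if $S$ is a
clade.

Conversely, suppose that equality holds, and let $v\in T|S$. If a child $w$ of $v$
is a leaf, it belongs to $S$. If $w$ is a vertex, then $O_v$ is covered by the
$F_s$ for which $s\in S$ descends from $w$. By Lemma \ref{BU}(c), $O_v$ is
contained in neither $K_{w'}$ nor $K_{w''}$, so $w\in T|S$. Starting from the
vertex of $T|S$ nearest the root, we conclude that $S$ is its clade.
\end{proof}

For an integer $t\geq0$ define
\[
\Phi_t(T)=\sum_v\max(m_v-t,0),\qquad\Phi(T)=\sum_{t\geq0}\Phi_t(T).
\]

\begin{lemma}
\label{triang}
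We have $e_T(K;F_1,\dots,F_k)=1$. If $T'\neq T$ is an increasing tree with
$e_{T'}(K;F_1,\dots,F_k)\neq0$, then $\Phi(T')<\Phi(T)$.
\end{lemma}

\begin{proof}
Let $T'$ be any increasing tree, with labels $m'_v-1$, for which the sum
\eqref{comp} has a nonzero term, given by sets $K'_v$. If $S$ is the clade of a
vertex $v$ of $T'$, let $M'(S)$ be the sum of the $m'_w$ over $v$ and its
descendants. For a single leaf $S$ let $M'(S)=0$. Each factor of the nonzero term
satisfies $|K'_{w'}|+|K'_{w''}|-|K'_w|=m'_w$. Adding these equations gives
\begin{equation}
\label{ineq}
M'(S)=\sum_{s\in S}|F_s|-|K'_v|\leq E(S),
\end{equation}
with equality only if $K'_v=U_S$.

Fix $t\geq0$. Let $Y$ be a set of vertices of $T'$ which is closed under passing
to descendants, contains all $w$ with $m'_w>t$, and contains no $w$ with
$m'_w<t$. Such sets exist because $T'$ is increasing. The maximal clades of
vertices in $Y$, together with the remaining single leaves, form a partition $\pi$
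of $\bar k$. By \eqref{ineq} and Lemma \ref{clade},
\begin{equation}
\label{chain}
\begin{split}
\Phi_t(T')&=\sum_{S\in\pi}\bigl(M'(S)-t(|S|-1)\bigr)
\leq\sum_{S\in\pi}\bigl(E(S)-t(|S|-1)\bigr)\\
&\leq\sum_{S\in\pi}\sum_{v\in T|S}(m_v-t)
\leq\sum_{r\geq t}\sum_{S\in\pi}|\{v\in T|S:m_v>r\}| .
\end{split}
\end{equation}
Since $T$ is increasing, its vertices with $m_v>r$ are exactly the vertices of the
subtrees on certain disjoint clades $B$. Therefore
\begin{align*}
\sum_{S\in\pi}|\{v\in T|S:m_v>r\}|
&=\sum_B\ \sum_{S\in\pi,\ S\cap B\neq\emptyset}(|S\cap B|-1)\\
&\leq\sum_B(|B|-1)=|\{v:m_v>r\}| .
\end{align*}
Summing over $r\geq t$ gives $\Phi_t(T')\leq\Phi_t(T)$.

Suppose now that $\Phi(T')\geq\Phi(T)$. Then every inequality in \eqref{chain} is
an equality, for all $t$ and $Y$. Given a vertex $v$ of $T'$, take $t=m'_v$, and
let $Y$ consist of $v$, its descendants, and all $w$ with $m'_w>t$. The clade $S$
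of $v$ then belongs to $\pi$, so
\[
M'(S)=E(S)=\sum_{w\in T|S}m_w .
\]
By Lemma \ref{clade}, $S$ is a clade of $T$. As this holds for every $v$, the
trees $T$ and $T'$ have the same clades and the same labels, and can differ only
in their planar structures.

Finally, if $T'$ has the same clades and labels as $T$, then equality holds in
\eqref{ineq}. So the only term of \eqref{comp} which can be nonzero is the one
with $K'_v=K_v$ for all $v$. By Lemma \ref{BU}(a), this term is $1$ if $T'=T$, and
is $0$ if the order of the children differs at some vertex.
\end{proof}

Suppose that there were a nontrivial linear relation among the elements in
Proposition \ref{indep}. Choose a tree $T$ which occurs in it and has $\Phi(T)$ as
small as possible, and evaluate the relation on the faces constructed for $T$. By
Lemma \ref{triang} the result is $1$, a contradiction. \qed

\section{Proof of Proposition \ref{steen}.}
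\label{pf4}

We continue to work mod $2$. Let $s_j$ be the sequence $1212\cdots$ of length
$j+2$. Then $s_j$ and $\tau s_j$ are a basis of $\S(2)_j$, and
$\partial s_j=(1+\tau)s_{j-1}$. The image of $e_0$ is $s_0$ or $\tau s_0$, because
it acts nontrivially on a point. By \eqref{ej} and induction, the image of $e_j$
is $s_j$ or $\tau s_j$. Replacing $e_j$ by $\tau e_j$ only permutes the elements
$e_T$, so we may assume that the image is $s_j$. Then $e_T$ acts as the
corresponding composite $s_T\in\S(k)\otimes\F_2$.

Nondegenerate sequences act by operations which are linearly independent mod $2$.
To see this, given a sequence of length $m$, let $K=\{0,\dots,2m\}$, and let $F_s$
be the union of the sets $\{2i-2,2i-1,2i\}$ over those $i$ for which the $i$-th
entry is $s$. By \cite[Definition 2.10]{MS}, the given sequence takes the value
$1$ on $(K;F_1,\dots,F_k)$ and every other sequence takes the value $0$. It
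therefore suffices to find, for each $T$ with labels $\geq4$, a sequence $w_T$
which occurs in $s_T$ and in no other $s_{T'}$.

We recall how composites are formed. To \emph{cut} a sequence into $r$ pieces is
to choose $r-1$ of its entries, in weakly increasing order of position. The pieces
are the segments between successive cut points or ends, with endpoints included,
so that consecutive pieces share an entry. If $u$ and $v$ are nondegenerate
sequences in disjoint sets of letters $L$ and $R$, then by
\cite[Proposition 2.26]{MS}
\begin{equation}
\label{cut}
s_i(u,v)=\sum u_1v_1u_2v_2\cdots,
\end{equation}
where the sum is over all ways of cutting $u$ into $\lceil(i+2)/2\rceil$ pieces
$u_1,u_2,\dots$ and $v$ into $\lfloor(i+2)/2\rfloor$ pieces $v_1,v_2,\dots$.

Given a partition $\{X,Y\}$ of the letters of a sequence into two nonempty sets, a
\emph{run} is a maximal segment whose letters all lie in $X$ or all lie in $Y$.
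Call the partition a \emph{splitting} if, whenever a run has a neighbouring entry
on each side, those two entries are the same letter.

Each term of \eqref{cut} has $\{L,R\}$ as a splitting, and its runs are the
pieces. The term and this splitting together determine $i$, which of $L$ and $R$
comes first, the sequences $u$ and $v$, and the cut points. In particular there is
no cancellation when $s_T$ is expanded.

We define $w_T$ by induction, and we prove at the same time that it has only one
splitting. For a leaf, $w_T$ is a single letter. Otherwise let $i\geq4$ be the
label of the root, and let $u$ and $v$ be the sequences of the left and right
subtrees. In \eqref{cut} each of them has at least two cut points. If the left
subtree is not a leaf, then $u$ has at least six runs for its unique splitting; we
put the first cut point in the second run, and all the other cut points in the
third run. We do the same for $v$, and we let $w=w_T$ be the resulting term of
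\eqref{cut}. Note that $w$ is obtained from $u$ by replacing each cut point $b$ by
$b\,v_l\,b$ for the appropriate piece $v_l$, and possibly adding a piece of $v$ at
the end. There is a similar description in terms of $v$.

Let $\{X,Y\}$ be a splitting of $w$, and suppose that $L$ meets both $X$ and $Y$.

We first claim that $\{X\cap L,Y\cap L\}$ is a splitting of $u$. If not, then
(after exchanging $X$ and $Y$ if necessary) $u$ has a run in $Y$ which is preceded
by a letter $c$ and followed by a letter $c'\neq c$. In $w$, the run which starts
at the same entry is still preceded by $c$, and it is followed either by $c'$ or
by a letter of $R$. This is impossible, and the claim is proved.

So $\{X\cap L,Y\cap L\}$ is the unique splitting of $u$. Say that the second run
of $u$ lies in $X$. In $w$ its first entry is preceded by a letter of $L\cap Y$,
and the first piece inserted into it is $v_1$. If $v_1$ contained a letter of $Y$,
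then $w$ would have a run preceded by a letter of $L$ and followed by a letter of
$R$. Hence all the letters of $v_1$ lie in $X$. The third run of $u$ lies in $Y$,
and the first piece inserted into it is $v_2$, so the same argument shows that all
the letters of $v_2$ lie in $Y$. But $v_1$ and $v_2$ share a letter, which is a
contradiction.

Thus $L$ lies within $X$ or within $Y$. The same argument applies to $R$, with the
pieces $u_2$ and $u_3$ in place of $v_1$ and $v_2$. So $\{L,R\}$ is the only
splitting of $w$.

Finally, suppose that $w_T$ occurs in $s_{T'}$. The root of $T'$ gives a splitting
of $w_T$, which must be $\{L,R\}$. Hence the root of $T'$ has label $i$, its left
and right subtrees have leaves $L$ and $R$, and $u$ and $v$ occur in the
composites belonging to these subtrees. By induction $T'=T$. \qed

\end{document}
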